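\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{thm3}{Theorem 3}
\newtheorem*{Quest}{Question}
\theoremstyle{definition}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\Ps}{\mathbb P}
\newcommand{\co}{\mathbb C}
\allowdisplaybreaks

\begin{document}

\title{Smooth plane curves with the same inflection lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth complex plane quartic is determined by its inflection lines and one inflection point. The point cannot be omitted: we exhibit two non-isomorphic smooth quartics with the same 24 inflection lines, which answers a question of Pacini and Testa in the negative. We also construct distinct smooth plane curves with the same inflection lines in every degree $d\ge 6$ divisible by three.
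\end{abstract}

\maketitle

\section{Introduction}

Several finite configurations of lines are attached to a plane curve, and one may ask which of them determine the curve. For the bitangents of a quartic the answer is complete. Caporaso and Sernesi \cite{CS} reconstructed the general quartic, and Lehavi \cite{L} then reconstructed every smooth quartic.

Pacini and Testa raised the corresponding problem for inflection lines in \cite{PT1}. They solved it for all smooth cubics, and they proved that a \emph{general} quartic is determined by its inflection lines together with one inflection point \cite[Theorem 1]{PT1}. They asked whether the lines alone determine a smooth quartic. They later gave a positive answer for the quartics with at least eight hyperinflection points \cite{PT2}, using the classification of Vermeulen \cite{V}, and for the general quartic \cite{PT3}. The only failures found in \cite{PT2} outside characteristic three occur in characteristic 13, and involve isomorphic curves. As far as we know, the problem for arbitrary smooth complex curves has remained open in every degree $d\ge4$.

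Our first result removes the generality assumption from \cite[Theorem 1]{PT1}. It also lowers the number of hyperinflection points required in \cite{PT2} from eight to one. Inflection lines are always counted with multiplicity.

\begin{thm1}
Let $C$ and $C'$ be smooth complex plane quartics with the same inflection lines. If one of these lines has the same point of inflection on $C$ and on $C'$, then $C=C'$. If $C$ has a hyperinflection point, then $C=C'$ with no further assumption.
\end{thm1}

In view of \cite{L} and \cite{PT3}, one might expect the inflection point to be superfluous for all smooth quartics. Our second result shows that it is not.

\begin{thm2}
The two quartics
\[
x^4+y^4+z^4+6\lambda(x^2y^2+y^2z^2+z^2x^2)=0,\qquad \lambda=\frac{-5\pm\sqrt{33}}{4},
\]
are smooth, are not isomorphic, and have the same 24 distinct inflection lines. These are the lines $ux+vy+wz=0$ such that $u^2,v^2,w^2$ are the three roots of $t^3-4t^2+20t-4$.
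\end{thm2}

Thus the inflection lines do not even determine the isomorphism class of a smooth quartic. The example comes from a pencil whose general member has its inflection lines in a single orbit of a finite group $G$. This orbit traces a curve in the surface $(\Ps^2)^\vee/G$, and the curve crosses itself. The same mechanism works in infinitely many degrees.

\begin{thm3}
Let $d=3n$ with $n\ge2$. The pencil
\[
C_\lambda\colon\quad x^{3n}+y^{3n}+z^{3n}-3\lambda(xyz)^n=0
\]
contains distinct smooth curves $C_\lambda$, $C_{\lambda'}$ with the same inflection lines. If $n\ge3$, then at least $(d-6)^2/12$ different sets $\{\lambda^3,\lambda'^3\}$ arise in this way, and the two curves of a pair also share $3d$ inflection points and the tangents at these points.
\end{thm3}

In particular, Theorem 1 does not extend to the degrees $9,12,15,\dots$. We do not classify all coincidences, and we leave the following open.

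\begin{Quest}
Is the pair of Theorem 2 the only such pair of quartics, up to projective equivalence? Are there such pairs in a degree $d\ge5$ not divisible by three?
\end{Quest}

The proof of Theorem 1 uses no degeneration. As in \cite{PT3}, we describe the inflection lines of a quartic by the two classical contravariants of degrees 4 and 6. In Section \ref{sec-eq} we turn the equality of two configurations into identities between contravariants. In Section \ref{sec-rec} we solve these identities, in coordinates adapted to the common inflection point. Quartics with at least eight hyperinflection points are covered by \cite{PT2}. Theorems 2 and 3 are proved in Sections \ref{sec-four} and \ref{sec-three}, which do not depend on Section \ref{sec-rec}.

\subsection{Notation}
We work over $\co$. The point $[u,v,w]\in(\Ps^2)^\vee$ is the line $ux+vy+wz=0$. Let $C$ be a smooth plane curve of degree $d\ge3$, and let $o_p$ be its order of contact with the tangent line $T_pC$ at $p$. The \emph{configuration of inflection lines} of $C$ is the cycle
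\[
\F_C:=\sum_{p\in C}(o_p-2)\,[T_pC]
\]
on $(\Ps^2)^\vee$, of degree $3d(d-2)$. Two curves \emph{have the same inflection lines} if these cycles are equal. An inflection point of a quartic is \emph{simple} if $o_p=3$, and is a \emph{hyperinflection point} if $o_p=4$. The coefficient of $u^mv^n$ in a polynomial $P(u,v)$ is denoted by $P_{mn}$. In Sections \ref{sec-eq} and \ref{sec-rec} the letters $a,b,\dots,l$, including $d$ and $i$, denote coefficients of a quartic.

\section{Equations of inflection lines}\label{sec-eq}

For a ternary quartic form $F$, write
\[
F(x,y,ux+vy)=m_0x^4+4m_1x^3y+6m_2x^2y^2+4m_3xy^3+m_4y^4
\]
and set
\[
I:=m_0m_4-4m_1m_3+3m_2^2,\qquad
J:=m_0m_2m_4+2m_1m_2m_3-m_2^3-m_0m_3^2-m_1^2m_4 .
\]
We use two classical facts (see \cite{S} and \cite[Section 1]{PT3}). First, $I$ and $J$ are the restrictions to $w=-1$ of contravariants of $F$, of degrees 4 and 6 in $u,v,w$, which we denote by the same letters. Second, $I$ and $J$ both vanish at a line if and only if the restriction of $F$ to that line has a root of multiplicity at least three.

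Let $C\colon F=0$ be smooth, with an inflection point $p$ and tangent line $L$. Choose coordinates such that $p=[0,1,0]$ and $L$ is the line $z=0$. Then
\begin{equation}\label{form}
\begin{split}
F={}&cx^4+4ax^3y+4z(fx^3+3ex^2y+3dxy^2+by^3)\\
&+6z^2(ix^2+2hxy+gy^2)+4z^3(kx+jy)+lz^4 .
\end{split}
\end{equation}
Smoothness gives $b\ne0$, $(a,c)\neq(0,0)$ and $(j,k,l)\ne(0,0,0)$. The inflection point is simple if and only if $a\ne0$. We have
\begin{equation}\label{ms}
\begin{split}
m_0&=c+4fu+6iu^2+4ku^3+lu^4,\\
m_1&=a+3eu+fv+3hu^2+3iuv+ju^3+3ku^2v+lu^3v,\\
m_2&=2du+2ev+gu^2+4huv+iv^2+2ju^2v+2kuv^2+lu^2v^2,\\
m_3&=bu+3dv+3guv+3hv^2+3juv^2+kv^3+luv^3,\\
m_4&=4bv+6gv^2+4jv^3+lv^4 .
\end{split}
\end{equation}
Expanding, we find $I_{00}=0$ and
\begin{equation}\label{tabI}
\begin{aligned}
I_{10}&=-4ab, & I_{01}&=4(bc-3ad),\\
I_{20}&=12(d^2-be), & I_{11}&=12(bf-ag-de),\\
I_{02}&=6(cg-2ah-2df+2e^2), & I_{30}&=12(dg-bh),\\
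I_{21}&=12(bi-2eg+dh), & I_{12}&=12(fg-aj+eh-2di),\\
I_{03}&=4(cj-ak-3fh+3ei), & I_{40}&=3g^2-4bj,\\
I_{31}&=4(bk-3gh+3dj), & I_{22}&=6(gi-2ej-2dk+2h^2),\\
I_{13}&=4(fj-al+3ek-3hi), & I_{04}&=cl-4fk+3i^2 .
\end{aligned}
\end{equation}
The coefficients of $J$ that we need are $J_{00}=J_{10}=0$ and
\begin{equation}\label{tabJ}
\begin{aligned}
J_{01}&=-4a^2b,\qquad J_{20}=4abd-b^2c,\qquad J_{11}=2bcd+12ad^2-20abe,\\
J_{02}&=8bce+12ade-9cd^2-6a^2g-8abf,\\
J_{30}&=2abg+12bde-8d^3-4b^2f,\\
J_{21}&=12bdf-24be^2+12d^2e-16abh+18adg-2bcg,\\
J_{40}&=6beg+12bdh-12d^2g-6b^2i,\\
J_{31}&=24bdi-6bfg-36beh+30deg-12d^2h-4abj+6ag^2,\\
J_{22}&=2bcj-3cg^2-6dfg+24bfh-6bei+24adj-6agh-20abk\\
&\quad+48deh-30e^2g-30d^2i,\\
J_{13}&=24efg-6bfi-36dfh-12e^2h+30dei-12aej-30agi-10cdj\\
&\quad+16adk+6cgh+24ah^2+6bck,\\
J_{50}&=6bgh+4bdj-6dg^2-4b^2k,\\
J_{41}&=20bdk-6bgi-8bej+12eg^2-12bh^2+6dgh-12d^2j,\\
J_{60}&=2bgj-g^3-b^2l,\qquad J_{51}=6bdl-2bgk-4bhj+6g^2h-6dgj .
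\end{aligned}
\end{equation}

\begin{Rem}\label{moves}
Two kinds of substitution preserve the shape \eqref{form}. A \emph{shear} adds a multiple of $x$ to $y$, and acts on $I$ and $J$ by adding a multiple of $v$ to $u$. A \emph{translation} adds multiples of $z$ to $x$ and $y$, and acts on $I$ and $J$ by adding multiples of $u$ and $v$ to $w$.
\end{Rem}

\begin{Lem}\label{cycle}
Let $C$ be a smooth plane quartic. The curves $I=0$ and $J=0$ meet in the cycle $\F_C$, and the curve $I=0$ is smooth at every point of $\F_C$. If $p$ is a hyperinflection point with tangent $L$, then the tangent to $I=0$ at $[L]$ is the pencil of lines through $p$.
\end{Lem}

\begin{proof}
We use the form \eqref{form}, so that $[L]$ is the point $u=v=0$. If $a\ne0$, then $I_{10}J_{01}\ne0$ and $J_{10}=0$, so the two curves meet transversally. If $a=0$, then the linear part of $I$ is $4bcv\ne0$, the linear part of $J$ vanishes, and $J_{20}=-b^2c\neq0$. So the intersection multiplicity is two. The tangent to $I=0$ is then $v=0$, which is the pencil through $p$.
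\end{proof}

\begin{Prop}\label{ident}
Let $C\colon F=0$ and $C'\colon F'=0$ be smooth quartics with $\F_C=\F_{C'}$, and with at most seven hyperinflection points. After rescaling $F'$, the contravariants $I',J'$ of $F'$ satisfy
\begin{equation}\label{IJ}
I'=I,\qquad J'=\nu J+qI
\end{equation}
for a constant $\nu\ne0$ and a quadratic form $q$.
\end{Prop}

\begin{proof}
Write the divisors of $I$ and $I'$ as $\Gamma+D$ and $\Gamma+D'$, where $\Gamma,D,D'$ are effective and $D,D'$ have no common component. Let $n\le4$ be the degree of $D$ and $D'$. The curve $J=0$ cuts on $D$ a subcycle of $\F_C$ of degree $6n$. Its multiplicities are at most two, and at most seven of them equal two. So its support has at least $\max(3n,6n-7)$ points. The divisor $\Gamma+D$ is smooth at these points, so they are not on $\Gamma$, and therefore they are on $D'$. B\'ezout's theorem gives $\max(3n,6n-7)\le n^2$, which forces $n=0$. Hence we may assume $I'=I$.

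Now $J$ and $J'$ cut the same cycle on the plane curve $I=0$, and this cycle is supported at smooth points. So $J'/J$ is an invertible regular function on that curve, hence a constant $\nu$. It follows that $I$ divides $J'-\nu J$.
\end{proof}

\section{Recovering every smooth quartic from its inflection lines and one point}\label{sec-rec}

Until the proof of Theorem 1, we fix smooth quartics $C\colon F=0$ and $C'\colon F'=0$ satisfying \eqref{IJ}. By Lemma \ref{cycle} we have $\F_C=\F_{C'}$. If $\phi$ is an expression in the coefficients of $F$, we write $\phi'$ for its value at $F'$, and we set $\Delta\phi:=\phi'-\phi$. We call $\phi$ \emph{shared} if $\Delta\phi=0$. All the expressions \eqref{tabI} are shared.

\begin{Prop}\label{hyper}
If $C$ has a hyperinflection point, then $C=C'$.
\end{Prop}

\begin{proof}
The tangent at this point is a hyperinflection line of $C'$ as well. By Lemma \ref{cycle} and the equality $I=I'$, the point of contact is the same. So both forms can be written as in \eqref{form}, with $a=a'=0$. Since $I_{01}=4bc$, a common rescaling gives $bc=b'c'=1$. Put
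\[
\delta:=d/b,\qquad B:=b^{-2},\qquad s:=be-d^2=-I_{20}/12 .
\]
A shear adds the same constant to $\delta$ and $\delta'$, so we may assume $\delta'=-\delta$. A translation does not change $b,c,d$, and by Remark \ref{moves} we can use it to obtain $I_{11}=I_{02}=0$. Then, for both forms,
\[
e=b\delta^2+s/b,\qquad f=\delta e,\qquad g=-2se .
\]
The coefficients of $v$ and $u^2$ in \eqref{IJ} give $q_{00}=0$ and $\nu=b'/b$. After rescaling $q$ we have
\begin{equation}\label{hyp-id}
\Delta(J/b)=q\cdot I/4,\qquad I/4=v-3su^2-3bh\,u^3+\cdots,
\end{equation}
where the omitted terms have degree at least three. Since $J_{11}/b=2\delta$ and $J_{30}/b=8s\delta$, the coefficients of $uv$ and $u^3$ give $q_{10}=2\Delta\delta$ and $8s\Delta\delta=-3sq_{10}$. Hence $s\delta=0$.

\smallskip
\emph{Case 1: $\delta\ne0$.} Then $s=g=0$. The quantity $bh$ is shared, and $J_{40}/b=18\delta\, bh-I_{21}/2$. The coefficient of $u^4$ in \eqref{hyp-id} gives $18\,bh\,\Delta\delta=-6\,bh\,\Delta\delta$, so $h=h'=0$. Now $I_{21}=12bi$ and $I_{12}=-24\delta\, bi$ are shared, so $i=i'=0$. The quantities $N:=bj=-I_{40}/4$ and $K:=bk+3\delta N=I_{31}/4$ are shared, and
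\[
I_{22}=24\delta^2N-12\delta K,\qquad I_{13}=12\delta^2K-32\delta^3N .
\]
Since $\delta'=-\delta$, we get $K=N=0$, so $j=k=0$ for both forms. Thus $I=4v+clv^4$, and $qI$ has degree at most two in $u$. Therefore $J_{60}/b=-bl$ and $J_{51}/b=6\delta\, bl$ are shared. This gives $l=0$, contradicting the smoothness of $C$.

\smallskip
\emph{Case 2: $\delta=0$ and $\Delta B\ne0$.} Here $q_{10}=0$, and
\[
J_{02}/b=8sB,\qquad J_{21}/b=-20s^2B,\qquad J_{40}/b=12s^3B-I_{21}/2 .
\]
The coefficients of $v^2$, $u^2v$ and $u^4$ in \eqref{hyp-id} give
\[
q_{01}=8s\Delta B,\qquad q_{20}-3sq_{01}=-20s^2\Delta B,\qquad -3sq_{20}=12s^3\Delta B .
\]
The first two equations give $q_{20}=4s^2\Delta B$, and then the third gives $s=0$. So $d=e=f=g=0$ for both forms. From $I_{30}=-12bh$ and $I_{22}=12B(bh)^2$ we get $h=h'=0$. From $I_{40}=-4bj$ and $I_{03}=4B\,bj$ we get $j=j'=0$. The quantities $\alpha:=bi$ and $\beta:=bk$ are shared, and
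\[
I=4v(1+3\alpha u^2+\beta u^3)+B(bl+3\alpha^2)v^4 .
\]
Since $v$ divides $I$, the quantity $J_{60}/b=-bl$ is shared. The coefficient of $v^4$ in $I$ then gives $bl=-3\alpha^2$. By \eqref{ms}, the coefficient of $v^3$ in $J$ is $4i+6ku+(2l-6bi^2)u^2$ modulo $u^3$. So the coefficient of $v^3$ in \eqref{hyp-id} reads
\[
(4\alpha+6\beta u-12\alpha^2u^2)\,\Delta B\equiv q_{02}(1+3\alpha u^2)\pmod{u^3}.
\]
Hence $\alpha=\beta=0$ and $j=k=l=0$, again a contradiction.

\smallskip
\emph{Case 3: $\delta=0$ and $\Delta B=0$.} After replacing $F'$ by $-F'$ if necessary, $b,c,d$ are shared. The coefficients $I_{20},I_{11},I_{02},I_{30},I_{21},I_{40},I_{31},I_{04}$ then determine $e,f,g,h,i,j,k,l$ in turn. Hence $F=F'$.
\end{proof}

The case of a simple inflection point will be reduced to the following lemma.

\begin{Lem}\label{system}
No complex numbers $\xi,\theta,\mu,r$ satisfy the five equations
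\begin{align}
\mu&=\xi^3-3\xi+14\theta,\tag{a}\\
r(3\xi+4\mu)&=6\xi^2+36\mu\xi+32\mu^2+6\xi\theta-72,\tag{b}\\
r(2\mu\xi-26)&=\theta(3\xi^2+8\mu\xi-32),\tag{c}\\
96r&=155\xi^3-60\xi+2112\theta,\tag{d}\\
r(112\xi+36\mu)&=729\xi^2+624\mu\xi+288\mu^2-242\xi\theta-628.\tag{e}
\end{align}
\end{Lem}

\begin{proof}
Given a solution, put $X=\xi^2$, $W=\xi\theta$, $M=\xi\mu$ and $R=\xi r$. Multiplying (a) and (d) by $\xi$, and subtracting nine times (b) from (e), we get
\begin{gather*}
M=X^2-3X+14W,\qquad 96R=155X^2-60X+2112W,\\
85R=675X+300M-296W+20 .
\end{gather*}
Hence $195264\,W=-15625X^2+16500X-1920$. So $W,M,R$ are quadratic polynomials in $X$ with coefficients in the local ring $\mathbb Z_{(11)}$. Modulo 11 these polynomials are
\[
W\equiv2X^2+9,\qquad M\equiv7X^2+8X+5,\qquad R\equiv7X^2+9X .
\]
Multiplying (b) by $\xi^2$ and (c) by $\xi$, we see that $X$ is a common root of
\begin{align*}
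P_1&:=R(3X+4M)-6X^2-36MX-32M^2-6XW+72X,\\
P_2&:=R(2M-26)-W(3X+8M-32).
\end{align*}
These polynomials have degree at most four, and modulo 11
\[
P_1\equiv3X^4+4X^3+9X^2+10X+3,\qquad P_2\equiv8X^4+5X^3+7X^2+X+5 .
\]
The Euclidean algorithm over $\mathbb F_{11}$ gives the monic remainders $X^3+3X^2+7$, $X^2-3$, $X-2$ and $1$. So the resultant of $P_1$ and $P_2$ is a unit of $\mathbb Z_{(11)}$, and they have no common complex root.
\end{proof}

\begin{Prop}\label{simple}
Assume that $C$ has no hyperinflection point, and that $C$ and $C'$ have a common inflection point with the same tangent. Then $C=C'$.
\end{Prop}

\begin{proof}
\emph{Step 1: normal form.} Write both forms as in \eqref{form}, with $aa'\ne0$. Rescaling $x$, and multiplying both forms by a common constant, we may assume $ab=a'b'=aa'=1$. Since $I_{10}\ne0$, a shear followed by a translation gives $I_{01}=I_{20}=I_{11}=0$. Put
\[
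A:=a^2,\qquad B:=1/A,\qquad \delta:=ad,\qquad \gamma:=ag,
\]
and define shared quantities $s,s_5,s_6,s_7,t,t_6,t_7,t_8$ by
\begin{equation}\label{Ihat}
\begin{split}
-I/4={}&u+\tfrac32tv^2+3su^3-3s_5u^2v-3t_6uv^2-t_7v^3\\
&+\tfrac14s_6u^4-s_7u^3v-\tfrac32t_8u^2v^2-\tfrac14I_{13}uv^3-\tfrac14I_{04}v^4 .
\end{split}
\end{equation}
We solve the entries $I_{01},I_{20},I_{11},I_{30},I_{21},I_{40},I_{31}$ of \eqref{tabI} in turn, and obtain
\begin{equation}\label{param}
\begin{gathered}
b/a=B,\quad c/a=3\delta,\quad d/a=B\delta,\quad e/a=B\delta^2,\quad f/a=\gamma+B\delta^3,\\
g/a=B\gamma,\quad h/a=s+B\delta\gamma,\quad i/a=s_5-\delta s+B\delta^2\gamma,\\
j/a=\tfrac14(s_6+3B\gamma^2),\quad k/a=s_7+3\gamma s+\tfrac34\delta(B\gamma^2-s_6).
\end{gathered}
\end{equation}
The entry $I_{13}$ determines $l/a$. Hence \emph{if $A,\delta,\gamma$ are shared, then $C=C'$.} The entries $I_{02},I_{12},I_{03},I_{22}$ become
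\begin{equation}\label{ts}
\begin{split}
t&=\delta\gamma+2As,\\
4t_6&=\gamma^2-As_6+12\delta^2s-8\delta s_5,\\
t_7&=12\delta^3s-9\delta^2s_5-6\delta t_6-6A\gamma s-As_7,\\
t_8&=\gamma s_5-2\delta s_7+\delta^2s_6+8As^2-3st .
\end{split}
\end{equation}

\smallskip
\emph{Step 2: the conditions imposed by $J$.} The coefficients of $u$ and $v$ in \eqref{IJ} give $q_{00}=0$ and $\nu=a'/a$. After rescaling $q$ we have
\begin{equation}\label{sim-id}
\Delta(J/a)=q\cdot(-I/4).
\end{equation}
We substitute \eqref{param} in \eqref{tabJ} and use $\delta\gamma=t-2As$. The result is
\begin{align*}
J_{20}/a&=B\delta,\qquad J_{11}/a=-2B\delta^2,\qquad J_{30}/a=-2B\gamma,\qquad J_{21}/a=8Bt-32s,\\
J_{02}/a&=B\delta^3-14\gamma,\qquad J_{40}/a=B(18\delta s-6s_5),\\
J_{50}/a&=B(4\delta s_6-6\gamma s-4s_7),\\
J_{31}/a&=B(24\delta s_5-72\delta^2s-3\gamma^2)-s_6,\\
J_{41}/a&=B(20\delta s_7-6\gamma s_5-20\delta^2s_6+48st)-108s^2,\\
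J_{22}/a&=B(\tfrac{21}2t\gamma+108\delta^3s-36\delta^2s_5)-63\gamma s+\tfrac{45}2\delta s_6-20s_7,\\
J_{13}/a&=B(24\delta^3s_5-72\delta^4s-12t^2)-360As^2-36\delta^2s_6-36\gamma s_5+34\delta s_7+216st .
\end{align*}
By the first row, the coefficients of $u^2,uv,u^3,u^2v$ in \eqref{sim-id} give
\[
q_{10}=\Delta(B\delta),\qquad q_{01}=-2\Delta(B\delta^2),\qquad q_{20}=-2\Delta(B\gamma),\qquad q_{11}=8t\Delta B .
\]
The coefficients of $v^2,u^4,u^5,u^3v,u^4v,u^2v^2,uv^3$ in \eqref{sim-id} do not involve $q_{02}$. By \eqref{Ihat} they say, in this order, that the following expressions are shared:
\begin{align*}
E_1&:=B\delta^3-14\gamma,\\
E_2&:=B(5\delta s-2s_5),\\
E_3&:=B(15\delta s_6-16s_7),\\
E_4&:=B(9\delta s_5-22\delta^2s-\gamma^2),\\
E_5&:=B(14\delta s_7-8\gamma s_5-13\delta^2s_6+16st),\\
E_6&:=B(9t\gamma+72\delta^3s-28\delta^2s_5+2\delta t_6)-42\gamma s+15\delta s_6,\\
E_7&:=B(24\delta^3s_5-72\delta^4s-24t^2+\delta t_7-6\delta^2t_6)\\
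&\qquad-360As^2-36\delta^2s_6-36\gamma s_5+34\delta s_7 .
\end{align*}

\smallskip
\emph{Step 3: a degenerate situation.} We claim that $C=C'$ if
\begin{equation}\label{deg}
s=s_5=s_6=s_7=\gamma=\gamma'=0 .
\end{equation}
Indeed, then $g=h=i=j=k=0$ for both forms, and $l\ne0$ by smoothness. Since $I_{13}=-4al$ and $I_{04}=3\delta\,al$, the quantity $\delta$ is shared. If $A$ is shared, we conclude by Step 1. Otherwise $E_1$ gives $\delta=0$, so $F=4ax^3y+4by^3z+lz^4$. This curve has the hyperinflection line $y=0$, which is excluded.

\smallskip
\emph{Step 4: the case $A=A'$.} If $\delta$ is shared, then $\gamma$ is shared by $E_1$, and we are done. Suppose $\Delta\delta\ne0$. Then $E_2$ and $E_3$ give $s=s_6=0$. The formula for $t_6$ gives $\Delta(\gamma^2)=8s_5\Delta\delta$, and $E_4$ gives $\Delta(\gamma^2)=9s_5\Delta\delta$. So $s_5=0$. Now the formula for $t_8$ gives $s_7=0$, the formula for $t_7$ gives $t_6=0$, and the formula for $t_6$ gives $\gamma=\gamma'=0$. Thus \eqref{deg} holds.

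\smallskip
\emph{Step 5: the case $A\ne A'$.} Recall that $AA'=1$, and put $\mu:=A+A'$. For every expression $\phi$ there are unique numbers $[\phi]_0$, $[\phi]_1$ such that the equality $\phi=[\phi]_0+[\phi]_1A$ holds for both $F$ and $F'$. The expression $\phi$ is shared if and only if $[\phi]_1=0$. Since $A^2=\mu A-1$ and $B=\mu-A$, we have
\begin{gather*}
[\phi\psi]_0=[\phi]_0[\psi]_0-[\phi]_1[\psi]_1,\qquad [B\phi]_1=-[\phi]_0,\\
[\phi\psi]_1=[\phi]_0[\psi]_1+[\phi]_1[\psi]_0+\mu[\phi]_1[\psi]_1 .
\end{gather*}
Write $\delta=\xi+\eta A$ and $\gamma=\zeta+\theta A$. From $E_1,\dots,E_4$ we obtain
\begin{equation}\label{r1}
\begin{gathered}
14\theta=\mu\eta^3+3\xi\eta^2-\xi^3,\qquad s_5=\tfrac52\xi s,\qquad s_7=\tfrac{15}{16}\xi s_6,\\
[\gamma^2]_0=s(\tfrac12\xi^2+22\eta^2).
\end{gathered}
\end{equation}
The formulas \eqref{ts} for $t$ and $t_6$ give
\begin{equation}\label{r2}
\begin{gathered}
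t=\xi\zeta-\eta\theta,\qquad -2s=\xi\theta+\eta(\zeta+\mu\theta),\\
t_6=s(\tfrac52\eta^2-\tfrac{15}8\xi^2),\qquad [\gamma^2]_1=s_6-4s\eta(\xi+3\mu\eta).
\end{gathered}
\end{equation}
Since $t_8$ and $E_5$ are shared, we also have
\begin{equation}\label{r3}
s(64s+20\xi\theta)+s_6\eta(\xi+8\mu\eta)=0,\qquad s_6(\xi^2+104\eta^2)=32s(\xi\zeta+4\eta\theta).
\end{equation}

Suppose that $s=0$. Then $s_5=t_6=0$, and the formula for $t_7$ gives $s_7=0$. So $\xi s_6=0$, and \eqref{r3} gives $\eta s_6=0$. If $s_6\ne0$, then $\xi=\eta=\theta=0$, and so $s_6=[\gamma^2]_1=0$, a contradiction. Hence $s_6=0$ and $[\gamma^2]_0=[\gamma^2]_1=0$. Thus \eqref{deg} holds.

It remains to exclude $s\ne0$. In this case $\eta\ne0$, since otherwise \eqref{r2} and \eqref{r3} give $\xi\theta=-2s$ and $24s^2=0$. The substitution $(x,y,z)\mapsto(\kappa x,\kappa^{-3}y,\kappa^9z)$ preserves all our normalizations and multiplies $\delta$ by $\kappa^4$. So we may assume $\eta=1$. Put $r:=s_6/s$. We show that $\xi,\theta,\mu,r$ solve the system of Lemma \ref{system}.

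Equation (a) is part of \eqref{r1}. The first equation of \eqref{r3}, together with \eqref{r2}, gives
\begin{equation}\label{r4}
64s=-20\xi\theta-r(\xi+8\mu),\qquad 32\zeta=r(\xi+8\mu)-(12\xi+32\mu)\theta .
\end{equation}
The second equation of \eqref{r3} then becomes (c). Next, we have
\begin{gather*}
\delta^2=(\xi^2-1)+(2\xi+\mu)A,\qquad \delta^3=-14\theta+(3\xi^2+3\mu\xi+\mu^2-1)A,\\
[\delta^4]_0=-14\xi\theta-(3\xi^2+3\mu\xi+\mu^2-1).
\end{gather*}
The two components of the formula for $t_7$ are therefore
\begin{gather*}
t_7=s(\tfrac{15}2\xi-\tfrac{45}4\xi^3-162\theta),\\
0=\tfrac94\xi^2+\tfrac{27}2\mu\xi+12\mu^2-27+6\xi\theta+12s-\tfrac{15}{16}\xi r .
\end{gather*}
By \eqref{r4}, the last equation is (b). Applying $[\ ]_0$ to the identities $t\gamma=\delta\gamma^2+2sA\gamma$ and $(t-2sA)^2=\delta^2\gamma^2$, we get
\begin{align*}
t\zeta&=s(\tfrac12\xi^3+26\xi+12\mu-r-2\theta),\\
t^2&=s\bigl(4s+(\xi^2-1)(\tfrac12\xi^2+22)-(2\xi+\mu)(r-4\xi-12\mu)\bigr).
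\end{align*}
With these values, the equations $[E_6]_1/s=0$ and $[E_7]_1/s=0$ read
\begin{gather*}
24r+\tfrac{277}4\xi^3-309\xi-108\mu+984\theta=0,\\
12\xi^4+\tfrac{2043}4\xi^2+456\mu\xi+216\mu^2-471-96\xi\theta-264s-r(\tfrac{705}8\xi+60\mu)=0 .
\end{gather*}
Eliminating $\mu$ from the first by (a), we obtain (d). In the second we eliminate $s$ by \eqref{r4} and substitute $\xi^4=\mu\xi+3\xi^2-14\xi\theta$, and we obtain (e). This contradicts Lemma \ref{system}.
\end{proof}

\begin{proof}[Proof of Theorem 1]
The two curves have the same number of hyperinflection points, namely the number of points of multiplicity two in $\F_C$. The main result of \cite{PT2} states that, in characteristic zero, a smooth plane quartic with at least eight hyperinflection points is determined among smooth quartics by its configuration of inflection lines. So we may assume that there are at most seven. Then \eqref{IJ} holds by Proposition \ref{ident}, and we conclude by Propositions \ref{hyper} and \ref{simple}.
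\end{proof}

\section{Two quartics with the same inflection lines}\label{sec-four}

The curves of Theorem 2 belong to the pencil of Ciani \cite{C},
\[
F_\lambda=x^4+y^4+z^4+6\lambda(x^2y^2+y^2z^2+z^2x^2).
\]
The curve $F_\lambda=0$ is smooth unless $6\lambda\in\{-1,2,-2\}$. Indeed, at a singular point the non-zero entries of $(x^2,y^2,z^2)$ are annihilated by a principal submatrix of the $3\times3$ matrix with $1$ on the diagonal and $3\lambda$ elsewhere.

\begin{proof}[Proof of Theorem 2]
For the form $F_\lambda$ we have
\begin{gather*}
m_0=1+6\lambda u^2+u^4,\qquad m_1=uv(u^2+3\lambda),\qquad m_2=u^2v^2+\lambda(1+u^2+v^2),\\
m_3=uv(v^2+3\lambda),\qquad m_4=1+6\lambda v^2+v^4 .
\end{gather*}
The contravariants $I$ and $J$ are symmetric forms in $u^2,v^2,w^2$. So they are determined by the coefficients
\begin{gather*}
I_{00}=1+3\lambda^2,\qquad I_{20}=6\lambda+6\lambda^2,\\
J_{00}=\lambda-\lambda^3,\qquad J_{20}=\lambda+6\lambda^2-3\lambda^3,\qquad J_{22}=1-9\lambda^2+48\lambda^3 .
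\end{gather*}
In terms of the elementary symmetric functions $e_1,e_2,e_3$ of $u^2,v^2,w^2$, this gives
\begin{align*}
I&=(1+3\lambda^2)e_1^2+2(3\lambda-1)e_2,\\
J-\lambda e_1I&=(54\lambda^3-27\lambda^2+1)e_3-4\lambda^3e_1^3 .
\end{align*}
Put $P(\lambda):=2\lambda^2+5\lambda-1$. The two formulas can be rewritten as
\begin{align*}
2I&=(3\lambda-1)(4e_2-5e_1^2)+3P(\lambda)\,e_1^2,\\
J-\lambda e_1I&=4\lambda^3(16e_3-e_1^3)-(5\lambda+1)P(\lambda)\,e_3 .
\end{align*}
The roots of $P$ are $(-5\pm\sqrt{33})/4$. For either root the curve is smooth, and its inflection lines are defined by the equations
\[
4e_2=5e_1^2,\qquad 16e_3=e_1^3 ,
\]
which do not depend on the root. At a solution we have $e_1\ne0$, so we can scale to $(e_1,e_2,e_3)=(4,20,4)$. The cubic $t^3-4t^2+20t-4$ has discriminant $-2^4\cdot11^3$, so its roots are distinct, and they are non-zero. We obtain 24 distinct lines.

Isomorphic smooth quartics are projectively equivalent, so it remains to separate the two curves by an absolute invariant. The apolar pairing of $F_\lambda$ with $I$ is an invariant of degree 3, equal to $1+9\lambda^2+6\lambda^3$ up to a numerical factor. The catalecticant determinant is an invariant of degree 6, equal to $\lambda^3(1-\lambda)^2(1+2\lambda)$. The ratio
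\[
\frac{\lambda^3(1-\lambda)^2(1+2\lambda)}{(1+9\lambda^2+6\lambda^3)^2}
\]
equals $0.003\ldots$ at the positive root of $P$ and $0.454\ldots$ at the negative root.
\end{proof}

\section{Inflection lines of curves of degree divisible by three}\label{sec-three}

Fix $n\ge2$, and let $C_\lambda$ be as in Theorem 3, with $\lambda\ne0$. Put
\[
(X_1,X_2,X_3):=(x^{3n},y^{3n},z^{3n}),\qquad T:=\lambda(xyz)^n,\qquad \alpha_i:=X_i-T .
\]
The equation of $C_\lambda$ is $\alpha_1+\alpha_2+\alpha_3=0$. The operators $x\partial_x$, $y\partial_y$, $z\partial_z$ send its left-hand side to $3n\alpha_1$, $3n\alpha_2$, $3n\alpha_3$. Hence $C_\lambda$ is smooth if and only if $\lambda^3\ne1$, and its tangent at a point with $xyz\ne0$ is
\begin{equation}\label{tan}
[u,v,w]=[\alpha_1/x,\ \alpha_2/y,\ \alpha_3/z].
\end{equation}
We call an inflection point with $xyz\ne0$, and also its tangent, \emph{inner}. In this section $e_2,e_3$ are the elementary symmetric functions of the $\alpha_i$.

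Let $G$ be the group generated by the permutation matrices and the matrices $\mathrm{diag}(\varepsilon_1,\varepsilon_2,\varepsilon_3)$ with $\varepsilon_i^{3n}=(\varepsilon_1\varepsilon_2\varepsilon_3)^n=1$. It preserves every $C_\lambda$. The orbit of a point with $xyz\ne0$ is determined by $[x^{3n},y^{3n},z^{3n},(xyz)^n]$, taken up to the order of the first three entries. The same holds in the dual plane.

\begin{Lem}\label{orbit}
Let $\lambda^3\ne0,1$. A point of $C_\lambda$ with $xyz\ne0$ is an inflection point if and only if
\begin{equation}\label{hess}
(3n-1)e_3+2nTe_2=0 .
\end{equation}
At such a point the numbers $\alpha_i/T$ are the three roots of
\begin{equation}\label{cubic}
Z^3-(3n-1)tZ-2nt,\qquad t:=\frac{1-\lambda^{-3}}{n-1}.
\end{equation}
If also $\lambda'^3\neq0,1$, and $C_\lambda$ and $C_{\lambda'}$ have a common inner inflection line, then $\F_{C_\lambda}=\F_{C_{\lambda'}}$.
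\end{Lem}

\begin{proof}
Multiply the Hessian matrix on both sides by $\mathrm{diag}(x,y,z)$ and divide by $3n$. The result has diagonal entries $(3n-1)\alpha_i+2nT$, and its other entries are $-nT$. On $C_\lambda$ its determinant is $(3n-1)^2$ times the left-hand side of \eqref{hess}. We also have
\begin{equation}\label{prod}
\lambda^{-3}T^3=X_1X_2X_3=T^3+Te_2+e_3 .
\end{equation}
Solving \eqref{hess} and \eqref{prod} for $e_2/T^2$ and $e_3/T^3$ gives \eqref{cubic}. In particular, the inner inflection points form one $G$-orbit.

The $9n$ points of $C_\lambda$ on $xyz=0$ do not depend on $\lambda$. The tangent at such a point joins it to the opposite vertex of the coordinate triangle, and has order of contact $n$. So the contribution of these points to $\F_{C_\lambda}$ is independent of $\lambda$. The rest of $\F_{C_\lambda}$ has degree $9n(3n-2)-9n(n-2)=18n^2$, is $G$-invariant, and is supported on one orbit. It is therefore determined by any one of its lines.
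\end{proof}

For $n\ge3$ we compare a curve with its complex conjugate. We use the lemma of Knaster, Kuratowski and Mazurkiewicz \cite{KKM} in the following form. Let $K_1,K_2,K_3$ be closed subsets of a 2-simplex. If every point lies in some $K_i$ for which its $i$-th barycentric coordinate is positive, then $K_1\cap K_2\cap K_3\ne\emptyset$.

\begin{Prop}\label{many}
Let $n\ge3$. Every partition of $N:=3n-3$ into three distinct positive parts gives smooth curves $C_\lambda$, $C_{\lambda'}$ with the same inflection lines and with $\lambda'^3=\bar\lambda^3\ne\lambda^3$. Different partitions give different sets $\{\lambda^3,\lambda'^3\}$.
\end{Prop}

\begin{proof}
Indices are taken modulo 3. Let $\alpha_1,\alpha_2,\alpha_3\in\co$ be the side vectors of a positively oriented triangle, so that their sum is zero. Let $\varphi_i$ be the angle opposite to $\alpha_i$. Then $\alpha_{i+2}/\alpha_{i+1}$ has argument $\pi-\varphi_i$. Put
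\[
\rho_i:=2n+(n-1)\frac{\alpha_{i+1}\alpha_{i+2}}{\alpha_i^2}
=2n+(n-1)\frac{\sin\varphi_{i+1}\sin\varphi_{i+2}}{\sin^2\varphi_i}\,e^{\sqrt{-1}\,(\varphi_{i+1}-\varphi_{i+2})} .
\]
Since $|\varphi_{i+1}-\varphi_{i+2}|<\pi$, the number $\rho_i$ is non-zero. Its principal argument $\psi_i$ is a continuous function of the angles and lies between $0$ and $\varphi_{i+1}-\varphi_{i+2}$. Define
\[
U_i:=\alpha_i^N/\rho_i,\qquad \Theta_i:=N\varphi_i-\psi_{i+1}+\psi_{i+2} .
\]
Then $\Theta_i$ is the argument of $U_{i+1}/U_{i+2}$ modulo $\pi$, and
\[
\Theta_1+\Theta_2+\Theta_3=N\pi,\qquad \Theta_i\le(N+2)\varphi_i .
\]
Exchanging $\varphi_2$ and $\varphi_3$ replaces $(\psi_1,\psi_2,\psi_3)$ by $(-\psi_1,-\psi_3,-\psi_2)$. It follows that any permutation of the $\varphi_i$ permutes the $\Theta_i$ in the same way.

Let $N=k_1+k_2+k_3$ be the given partition, and fix $0<\varepsilon<\pi/(N+2)$. In the simplex of angles with all $\varphi_i\ge\varepsilon$, let $K_i$ be the set where $\Theta_i\ge k_i\pi$. These closed sets cover the simplex, and $\varphi_i>\varepsilon$ on $K_i$. So they have a common point, and at this point $\Theta_i=k_i\pi$ for all $i$. Fix the corresponding triangle. The point $[U_1,U_2,U_3]$ is real. The triangle is scalene, since the $k_i$ are distinct. In particular it is not equilateral, so $e_2\ne0$.

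Define $T\ne0$ by \eqref{hess}, and put
\[
X_i:=\alpha_i+T=-\frac{\alpha_i^3\rho_i}{2ne_2}\ne0 .
\]
Choose $3n$-th roots $x,y,z$ of $X_1,X_2,X_3$, and set $\lambda:=T/(xyz)^n$. Since $Te_2+e_3=-(n-1)e_3/(2n)\ne0$, equation \eqref{prod} gives $\lambda^3\ne1$. By Lemma \ref{orbit}, the point $[x,y,z]$ is an inner inflection point of $C_\lambda$. If $\lambda^3$ were real, then \eqref{cubic} would be a real cubic. Its roots $\alpha_i/T$ are not all real, so two of them would be conjugate and the triangle would be isosceles. Hence $\lambda^3$ is not real.

By \eqref{tan}, the inflection line $\ell=[u,v,w]$ at this point satisfies $[u^{3n},v^{3n},w^{3n}]=[U_1,U_2,U_3]$. As this point is real, some diagonal matrix of $3n$-th roots of unity takes the conjugate line $\bar\ell$ to $\ell$. The same matrix takes $C_{\bar\lambda}$ to a curve $C_{\lambda'}$ with $\lambda'^3=\bar\lambda^3$. So $\ell$ is an inner inflection line of both $C_\lambda$ and $C_{\lambda'}$, and Lemma \ref{orbit} applies.

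Finally, by \eqref{cubic} the set $\{\lambda^3,\bar\lambda^3\}$ determines the angles up to order. Hence it determines the partition.
\end{proof}

\begin{Prop}\label{six}
Let $n=2$. Let $\tau$ be a root of $107\tau^3+95\tau^2-15\tau+5$, and let $\lambda,\lambda'$ satisfy
\[
(\lambda\lambda')^3=625\tau,\qquad \lambda\lambda'(\lambda+\lambda')=-25 .
\]
Then $C_\lambda$ and $C_{\lambda'}$ are distinct smooth sextics with the same inflection lines.
\end{Prop}

\begin{proof}
By Eisenstein's criterion at 5, the number $\tau$ has degree three over $\mathbb Q$. The equality $\lambda=\lambda'$ would give $\tau=1/4$. The equality $\lambda^3=1$ would give $625\tau=\vartheta^3$, where $\vartheta:=\lambda'/\lambda$ satisfies $\vartheta^2+\vartheta+25=0$. Both are impossible, and so is $\lambda'^3=1$ by symmetry. Hence the two curves are distinct and smooth.

Take an inner inflection point of $C_\lambda$, scaled so that $T=1$, and let $u,v,w$ be as in \eqref{tan}. The $\alpha_i$ are the roots of $Z^3-5tZ-4t$, with $t=1-\lambda^{-3}$. The numbers $u^6,v^6,w^6$ are the $\alpha_i^6/(1+\alpha_i)$, and $(uvw)^2=16t^2\lambda$. The power sums of the $\alpha_i$ of degrees $1,\dots,5$ are $0$, $10t$, $12t$, $50t^2$, $100t^2$. Moreover,
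\[
\sum_i\frac1{1+\alpha_i}=\frac{3-5t}{1-t},\qquad
\sum_i\frac{1+\alpha_i}{\alpha_i^6}=\frac{3125t^2-4000t+768}{4096\,t^2}.
\]
It follows that
\[
16\,\frac{u^6+v^6+w^6}{(uvw)^2}=\frac{50}\lambda-2\lambda^2,\qquad
256\,\frac{u^6v^6+v^6w^6+w^6u^6}{(uvw)^4}=\frac{3125}{\lambda^5}-\frac{2250}{\lambda^2}-107\lambda .
\]
These two numbers determine the $G$-orbit of $[u,v,w]$. Put $\sigma=\lambda+\lambda'$ and $p=\lambda\lambda'$. The divided differences of the two right-hand sides at $\lambda,\lambda'$ are
\[
-\frac{50}p-2\sigma\qquad\text{and}\qquad-\frac{3125(\sigma^4-3\sigma^2p+p^2)}{p^5}+\frac{2250\sigma}{p^2}-107 .
\]
Since $\sigma=-25/p$ and $p^3=625\tau$, the first is zero and the second is $-5\tau^{-3}+15\tau^{-2}-95\tau^{-1}-107=0$. So the two curves have the same inner inflection lines, and Lemma \ref{orbit} applies.
\end{proof}

\begin{proof}[Proof of Theorem 3]
The case $n=2$ is Proposition \ref{six}. For $n\ge3$ we apply Proposition \ref{many}. The number of partitions of $3n-3$ into three distinct positive parts is the integer nearest to $(3n-6)^2/12$. This integer is $\lceil 3(n-2)^2/4\rceil$, which is at least $(d-6)^2/12>0$. The $9n=3d$ points on $xyz=0$ have order of contact $n\ge3$, so they are inflection points of both curves of a pair, with the same tangents.
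\end{proof}

\end{document}
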